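\documentclass[aps,prb,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Wave function statistics at the Anderson transition
in the limit of high dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The statistics of critical wave functions of the Anderson model on a
$d$-dimensional cubic lattice are derived to leading order in $1/d$,
assuming that the critical point is scale invariant. The fractal
dimensions $\tilde D_q$ with $q>1/2$ vanish as $1/d$, while
$\tilde D_{1/2}$ stays between $2$ and $5.53$. All ratios
$\tilde D_q/\tilde D_1$ with $q>1/2$ are found in closed form, and the
distribution of the inverse participation ratios becomes independent
of $d$. This confirms the scaling with $d$ conjectured by Mildenberger,
Evers, and Mirlin. The limiting spectrum, however, differs from the one
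they proposed: it is given by a harmonic number and terminates at
$q\simeq1.22$.
\end{abstract}

\pacs{72.15.Rn, 71.30.+h, 05.45.Df, 05.40.-a}
\maketitle

Eigenfunctions at the Anderson transition are multifractal. Their
inverse participation ratios (IPR),
$P_q=\sum_{\bf r}|\psi({\bf r})|^{2q}$, scale with the system size as
$\langle P_q\rangle\propto L^{-\tilde\tau_q}$, and the dimensions
$\tilde D_q=\tilde\tau_q/(q-1)$ depend on $q$ \cite{rmp}. Close to two
dimensions the multifractality is weak and can be calculated by an
expansion in $d-2$ \cite{wegner}. No comparable theory has been
available for large $d$, where the transition takes place at strong
disorder.

Mildenberger, Evers, and Mirlin \cite{mem} found numerically that the
IPR distribution is scale invariant, and that $\tilde D_2$ drops from
$1.3$ in 3D to $0.9$ in 4D. By analogy with power-law random banded
matrices (PRBM) of small bandwidth \cite{prbm}, they made two
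conjectures for $d\gg1$ and $q>1/2$: (i) the distribution of
$P_q/P_q^{\rm typ}$ does not depend on $d$; (ii) the exponents are
\be
\label{conj}
\tilde\tau_q=2b_d\tilde T_q,\qquad
\tilde T_q=\frac{2\,\Gamma(q-1/2)}{\sqrt\pi\,\Gamma(q-1)},
\ee
with an unknown factor $b_d\to0$.

These questions have remained open. Simulations up to $d=6$
\cite{highd} support an infinite upper critical dimension \cite{mf94}
and the limit $\nu\to1/2$ for the localization length exponent. Loop
corrections to the Bethe lattice solution were studied in
Ref.~\cite{baroni}, and flows of the number of resonances on random
graphs in Ref.~\cite{vlc}. Altshuler {\it et al.} \cite{altshuler}
conjectured, in conflict with (ii), that $\tilde D_1\ge1$ in every
dimension. Most recently, Scardicchio and Vanoni \cite{sv} proposed
phenomenological $1/d$ flow equations with coefficients fitted to
numerical data, and left their microscopic derivation open.

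In the present paper we derive the large-$d$ spectrum from the lattice
Hamiltonian. For fixed $q>1/2$ the result is
\be
\label{main}
\tilde\tau_q=\frac{\beta^2}{d}\times
\begin{cases}
(2q-2)(1-H_{2q-2}), & q\le q_*,\\
0.195, & q\ge q_*.
\end{cases}
\ee
Here $H_\sigma=\int_0^1dy\,(1-y^\sigma)/(1-y)$ is the harmonic number,
and $q_*=1.223$ is the point where the first line has its maximum. The
constant $\beta$ obeys
\be
\label{bounds}
1\le\beta\le j_1/(2\ln2)=2.764,
\ee
where $j_1$ is the first positive zero of the Bessel function $J_1$.
In the window $s\equiv q-1/2=O(1/d)$,
\be
\label{window}
\tilde\tau_q=sd-\sqrt{s^2d^2+\beta^2}.
\ee
Thus $\tilde D_{1/2}=2\beta$, and we obtain the parameter-free
relations $\tilde D_1=\tilde D_{1/2}^2/2d$ and
$\tilde D_2=0.098\,\tilde D_1$.

The derivation is asymptotic, like the resonance counting of
Refs.~\cite{levitov,prbm}, and is not a mathematical theorem about the
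lattice operator. We assume that the critical point is scale invariant.
Two steps rest on power counting in $1/d$: the reduction to a
constrained sum over paths, and the treatment of strong resonances one
at a time. The two resulting problems are analyzed without further
approximation. We bound $\beta$ but do not calculate it.

We begin with the sum over paths. The site energies $\epsilon$ are
uniform in $[-1,1]$, the hopping is $J$, and the energy is zero. The
transition occurs at $J\sim1/(K\ln K)$, where $K=2d-1$ \cite{aat}.
Take a path with sites $0,1,\dots,n$. Side branches add self-energies
to the $\epsilon_b$, which for large $K$ leave their density near zero
unchanged. Eliminating the sites between $a$ and $b$ produces a hopping
$h_{ab}$. Its inverse $g_{ab}=1/h_{ab}$ solves
\be
\label{rec}
J(g_{a,b+1}+g_{a,b-1})+\epsilon_bg_{ab}=0,
\ee
with $g_{aa}=0$ and $g_{a,a+1}=1/J$. Put $X_{ab}=\ln|g_{ab}|$. By
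Eq.~(\ref{rec}), the probability $d\epsilon_b/2$, summed over the two
signs of $g_{0,b+1}$, equals $Je^{X_{0,b+1}-X_{0b}}dX_{0,b+1}$. The mean
number of paths leaving a given site is therefore $e^{X_{0n}}d\mu$,
where
\be
\label{mu}
d\mu=x^n\,dX_{02}\cdots dX_{0n},\qquad x=KJ .
\ee
We call $\mu$ the weight of a set of paths.

Since $g_{ab}$ is a determinant built from two solutions of
Eq.~(\ref{rec}), it satisfies $g_{ac}g_{be}=g_{ab}g_{ce}+g_{ae}g_{bc}$
for $a<b<c<e$. The values of $X$ that matter will vary on the scale
$d$. We may then keep only the larger term,
\be
\label{pl}
X_{ac}+X_{be}=\max(X_{ab}+X_{ce},\,X_{ae}+X_{bc}).
\ee
The error is appreciable only when the two arguments differ by $O(1)$,
which happens with probability $O(1/d)$.

Regard the sites as the vertices of a polygon. Then $X_{0n}$ and the
diagonals of any triangulation can serve as coordinates, as for the
Ptolemy coordinates of hyperbolic geometry \cite{penner}.
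Equation~(\ref{pl}) exchanges one diagonal for another with unit
Jacobian, so $\mu$ has the same form in every triangulation. In
particular, cutting a path at a site $l$ gives
\be
\label{cut}
d\mu=d\mu_{[0,l]}\,d\mu_{[l,n]}\,dv_l,\quad
v_l=X_{0l}+X_{ln}-X_{0n},
\ee
where $e^{-v_l}$ is the renormalized energy denominator of $l$.
Applying Eq.~(\ref{pl}) to $(0,a,l,b)$ and $(0,l,b,n)$, we find for
$a<l<b$
\begin{align}
\label{glue}
X_{ab}=\max(&X_{al}+X_{lb}-v_l,\;X_{lb}+X_{0a}-X_{0l},\nonumber\\
&X_{al}+X_{bn}-X_{ln}),
\end{align}
with the convention $X_{00}=X_{nn}=-\infty$.

So far the counting is that of the Bethe lattice. The dimensionality
enters because the end of an $n$-step path is spread over only
$e^{\Lambda(n)}$ sites, where
\be
\label{Lam}
\Lambda(n)=\frac d2\ln\frac{2\pi en}{d},\qquad n\gg d,
\ee
is the entropy of the Gaussian end-point distribution. Consider a piece
$[a,b]$ of a path. The number of other paths with the same ends and at
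least the same amplitude is $\exp[X_{ab}-\Lambda(b-a)]$, multiplied by a
weight. The weights found below are powers of $b-a$ with exponents of
order one, so they are negligible next to $(b-a)^{d/2}$.

If $X_{ab}<\Lambda(b-a)$, the piece almost never has a competitor, and
the tree counting is correct. If $X_{ab}>\Lambda(b-a)$, the piece is one
of exponentially many terms with random signs and with density
$\propto dh/h^2$. Such a sum is dominated by its largest terms, so the
piece is irrelevant, and so is every path that contains it. It is enough
to apply this argument to a shortest piece of the second kind, whose
parts are all counted correctly. The paths to be kept are thus those
with
\be
\label{adm}
X_{ab}\le\Lambda(b-a)\quad\mbox{for all }a<b.
\ee
We call them admissible. The condition is akin to the cutoff of Brunet
and Derrida \cite{bd}, but it acts on every piece of the path.

The condition (\ref{adm}) does not distort the paths in space.
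Stretching a piece by a relative amount $\delta$ costs a factor
$e^{-O(d\delta^2)}$. It shifts $\Lambda$ by $d\delta$, which gains only
$e^{O(\delta)}$ in weight. Hence $\delta=O(1/d)$, and the paths remain
random walks. At small $n$ we take $\Lambda$ to be any nondecreasing
function with $\Lambda(2)=2\Lambda(1)=2\ln(1/J)$, which expresses
$|\epsilon|\le1$. Errors made on this microscopic scale shift the
critical value of $x$, and the bounds (\ref{bounds}) will not depend on
the choice.

Two kinds of admissible paths are needed. A {\it tail} has
$X_{0a}\le X_{0n}$ for all $a$, so that the wave function $g_{0a}$ peaks
at the end $n$. A {\it link} is a tail in both directions; it couples
two peaks with a hopping $e^{-w}$, $w=X_{0n}$. Equation (\ref{pl}) gives
$X_{ab}\le X_{0b}+X_{an}-X_{0n}$. Hence $X_{ab}\le X_{an}$ in a tail,
and $X_{ab}\le w$ in a link.

Let $r(w)dw$ be the weight of links. Their number is $e^wr(w)dw$, and
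the detuning of two peaks is below $e^{-w}$ with probability $e^{-w}$.
So $r(w)$ is the number of resonances per state and per unit of $w$.
Scale invariance of the critical point means that
\be
\label{p}
r(w)\to p\equiv\beta^2/d^2,\qquad w\to\infty .
\ee
This defines $\beta$; we do not assume that it is positive. When $X$ is
measured in units of $d$, the dimensionality survives only in the
microscopic cutoff, so $\beta$ is a pure number in the usual sense of
universality. In a periodic sample $\Lambda$ saturates at $d\ln L$.
Links with $w>d\ln L$ are then absent, and those with $w<d\ln L-O(d)$
are unaffected.

We now derive the upper bound on $\beta$. Define the level of a link as
the largest of its $v_l$. Setting $b=n$ in Eq.~(\ref{glue}), we get for
$0<a<l$
\begin{align}
\label{aux1}
X_{an}-X_{ln}&=\max(X_{0a}-X_{0l},\;X_{al}-v_l),\\
\label{aux2}
v_a&=\max\big(v_l-2(X_{0l}-X_{0a}),\;v_a'\big),
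\end{align}
where $v_a'$ is calculated within $[0,l]$. By Eq.~(\ref{aux2}),
$v_a<v_l$ holds exactly when $X_{0a}<X_{0l}$ and $v_a'<v_l$. Given this
and $X_{ln}\le w$, Eq.~(\ref{aux1}) shows that $X_{an}\le w$ holds
exactly when $X_{al}\le X_{0l}$. The other half is treated in the same
way. An admissible path is therefore a link of level $v=v_l$ if and
only if its halves are links of lower level with $w_1,w_2>v$. In that
case $w=w_1+w_2-v$. Ties have zero weight.

It remains to decide when two such links form an admissible path. The
last two entries in Eq.~(\ref{glue}) cannot violate (\ref{adm}). Neither
can the first, unless both $X_{al}$ and $X_{lb}$ exceed $v$. For large
$v$ both pieces are then long, and concavity of the logarithm in
Eq.~(\ref{Lam}) gives
\begin{align}
X_{al}+X_{lb}-v&\le\tfrac12(X_{al}+X_{lb})+\tfrac12(w-v)\nonumber\\
&\le\Lambda(b-a)+\tfrac12(w-v-d\ln2).
\end{align}
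Admissibility is thus automatic if $z\equiv w-v\le d\ln2$.

Let $k(z,v)$ be the density of links with $w=v+z$ and level below $v$.
For $z\le d\ln2$, Eq.~(\ref{cut}) now yields the closed equation
\be
\label{DR}
\partial_vk=\partial_zk+\int_0^z\!dz'\,k(z',v)\,k(z-z',v),
\ee
with $k(0,v)=r(v)$. The same equation is known in the theory of
depinning \cite{dr} and in inverse spectral theory \cite{simon}.
Integration along the lines $v+z={\rm const}$ turns it into a Volterra
equation with the source $r(v+z)$. Since $0\le k\le r(v+z)$,
Gronwall's inequality and Eq.~(\ref{p}) show that $k$ converges, as
$v\to\infty$, to the stationary solution with $k(0)=p$. The Laplace
transform of this solution obeys $\lambda\hat k=p-\hat k^2$, whence
\be
k(z)=\sqrt p\,J_1(2\sqrt p\,z)/z,\qquad z\le d\ln2 .
\ee
A density cannot be negative, so $2\sqrt p\,d\ln2\le j_1$. This is the
upper bound in (\ref{bounds}).

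For the lower bound we decompose tails into links, in the spirit of
Hammersley and Welsh \cite{hw}. In a tail, let $l$ be the site with the
largest $X_{ln}\equiv w$. Then $w$ is the largest of all $X_{ab}$, and
we call it the range of the tail. The piece $[l,n]$ is a link. If $l>0$,
Eq.~(\ref{aux1}) shows that $[0,l]$ is a tail of range below $v_l$, and
$X_{0l}\le X_{0n}$ means that $v_l\le w$. Conversely, Eq.~(\ref{glue})
shows that any such pair forms a tail of range $w$. It is always
admissible, because $X_{al}<v_l$.

Let $N_s(w)$ be the integral of $e^{-2sX_{0n}}d\mu$ over the tails of
range below $w$. Since $X_{0n}=X_{0l}+w-v_l$, we have $N_s'=rB$, where
\be
B(w)=e^{-2sw}+\int_0^w\!dv\,N_s(v)\,e^{-2s(w-v)} .
\ee
It follows that $B''+2sB'=rB$, and therefore
\be
\label{Ns}
\ln N_s(w)=\big(\sqrt{s^2+p}-s\big)w+o(w).
\ee

Next, let $Z_n$ be the weight of admissible $n$-step paths with all
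$X_{ab}\ge0$. This is the mean sum of $|h_{0n}|$ over the paths in which
no effective hopping exceeds the bandwidth. Equation (\ref{cut}) gives
$Z_{n+m}\le\Lambda(n+m)Z_nZ_m$. Because $\Lambda$ is nondecreasing and
$\sum_n n^{-2}\ln\Lambda(n)$ converges, $n^{-1}\ln Z_n$ has a limit
\cite{hamm}. The critical point $x_c$ is where this limit vanishes.
For $x<x_c$ the weights acquire the factor $(x/x_c)^n$. Since a path
covers a distance $\sqrt n$, we recover $\nu=1/2$.

At $x=x_c$, repeated doubling of $n$ and Jensen's inequality give, for
large $n$,
\be
\ln Z_n\ge-\sum_{j\ge1}2^{-j}\ln\Lambda(2^jn)\ge-\ln\Lambda(4n).
\ee
On the other hand, cut a path at the site $l$ with the largest $X_{0l}$.
The first part is a tail. The second part, if present, is a reversed
tail, since $X_{bn}-X_{ln}\le X_{0b}-X_{0l}\le0$ by Eq.~(\ref{pl}). For
$n\le m$ both ranges are at most $\Lambda\equiv\Lambda(m)$, and the
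remaining coordinate $X_{0n}$ lies in $[0,\Lambda]$. Thus
\be
\frac{m-O(1)}{\Lambda(4m)}\le\sum_{n\le m}Z_n
\le N_0(\Lambda)+\Lambda N_0(\Lambda)^2 .
\ee
Here $m\propto e^{2\Lambda/d}$. Comparison with Eq.~(\ref{Ns}) gives
$\sqrt p\ge1/d$, which completes the derivation of (\ref{bounds}).

Equation (\ref{Ns}) also determines the spectrum near $q=1/2$. A tail
describes a state peaked at $n$ whose amplitude at the other end is
$\sim e^{-X_{0n}}$. The number of tails is $e^{X_{0n}}d\mu$, so
$\langle P_q\rangle\sim N_s(d\ln L)$, which is Eq.~(\ref{window}). Here
each state has been normalized by its highest peak. This changes the
exponents by $O(1/d)$, which is harmless for $s=O(1/d)$.

For fixed $q>1/2$ this small term is the whole answer. It comes from
resonances with a mixing angle of order one. They are separated by
$\Delta w\sim1/p\sim d^2$, whereas the only scale in the sum over paths
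is $\Delta w\sim d$. Up to corrections of relative order $1/d$ they can
therefore be treated one at a time, as in the PRBM model.

There is, however, an essential difference. The PRBM hoppings are
Gaussian, so a normalized superposition of two states is coupled to the
rest of the system as strongly as each of them. In our case the number
of links with hopping in $dh$ is $p\,dh/h^2$. The total hopping between
distant states is a sum of such terms with random signs, and has a
Cauchy distribution. Multiplying a state by $a$ multiplies the density
of its links by $|a|$, and the densities of different states add. The
couplings of a superposition thus have the same statistics as those of a
single state, apart from a factor
\be
\label{l1}
Q\Big[\sum_ja_j\psi_j\Big]=\sum_j|a_j|\,Q[\psi_j].
\ee
We call $Q$ the charge of the state. (State-dependent couplings, with a
different addition rule, already occur in Ref.~\cite{levitov}.) The
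density of links between states of charges $Q$ and $Q'$ is
$pQQ'dh/h^2$. An intermediate state enters Eq.~(\ref{DR}) through two
links, so the constant $p$ of Eq.~(\ref{p}) corresponds to the
normalization $\langle Q^2\rangle=1$.

To follow one state, consider the ratio of Green functions
$\varphi({\bf r})=G({\bf r},0)/G(0,0)$. It does not depend on
$\epsilon_0$, and it is an eigenfunction for one value of $\epsilon_0$.
The level velocity is $dE/d\epsilon_0=1/Y$, where
$Y=\sum_{\bf r}\varphi^2$. Integration over $\epsilon_0$ then gives
\be
\label{PY}
\langle P_q\rangle=\langle Y^{1-q}\rangle .
\ee
Let $S$ be the charge of $\varphi$, so that $Q=S/\sqrt Y$. Every
eigenstate has total intensity one, so this $Q$ is distributed like the
charge of a randomly chosen state.

We include the links in order of increasing $w$ and use the time $t=pw$,
which runs up to
\be
\label{time}
t=(\beta^2/d)\ln L .
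\ee
A partner with hopping $h$, energy $\epsilon$ and charge $Q'$ is admixed
to $\varphi$ with the amplitude $A=|h/\epsilon|$. Since $|\epsilon|$ has
unit density, such events occur at the rate $SQ'dA/A^2$, averaged over
$Q'$. They produce the changes $S\to S+AQ'$ and $Y\to Y+A^2$. In the
variables $\xi=AQ'/(S+AQ')$ and $R=Q^{-2}$ the rate becomes
$Q'^2d\xi/\xi^2$, and
\be
\label{jump}
S\to\frac S{1-\xi},\qquad R\to R_\xi=(1-\xi)^2R+\xi^2R' .
\ee
This rate no longer depends on the state that we follow.

Admixtures with $\xi<\xi_0\ll1$ are numerous and self-averaging: they
add a variance $\xi_0$ per unit time to $\ln S$. Their effect on $Y$ and
on $\sum|\varphi|^{2q}$ vanishes with $\xi_0$, because $2q>1$. They
belong to the fast processes that continually remove and regenerate the
links of a state. All these processes are linear in $\varphi$. Together
they can only give a drift $d\ln S/dt=-\gamma$, with the same $\gamma$
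for all states.

Scale invariance fixes $\gamma$. Write $[F]=\langle Q^2F(R)\rangle$, and
let the brackets include the same weighted average over the partner.
Equation (\ref{jump}) gives
\begin{align}
\label{kin0}
\partial_t[F]={}&\int_{\xi_0}^1\frac{d\xi}{\xi^2}
\Big[\frac R{R_\xi}F(R_\xi)-F(R)\Big]\nonumber\\
&+2\gamma\,[R\,\partial_RF-F].
\end{align}
The exchange $(\xi,R)\leftrightarrow(1-\xi,R')$ leaves $R_\xi$
unchanged, and
\be
\frac1{R_\xi}\Big(\frac R{\xi^2}+\frac{R'}{(1-\xi)^2}\Big)
=\frac1{\xi^2(1-\xi)^2}.
\ee
The right side is the sum of $(1+2\xi)/\xi^2$ and its image under
$\xi\to1-\xi$. Up to terms that vanish with $\xi_0$,
Eq.~(\ref{kin0}) therefore reads
\begin{align}
\label{kin}
\partial_t[F]={}&\int_{\xi_0}^1\frac{d\xi}{\xi^2}
\big[(1+2\xi)F(R_\xi)-F(R)\big]\nonumber\\
&+2\gamma\,[R\,\partial_RF-F].
\end{align}
For $F=1$ we obtain $\partial_t\langle Q^2\rangle=2\ln(1/\xi_0)-2\gamma$,
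whatever the distribution of charges. At the critical point
$\langle Q^2\rangle$ is constant, and so
\be
\label{gamma}
\gamma=\ln(1/\xi_0).
\ee

With this value, Eq.~(\ref{kin}) has the exact stationary solution
\be
\label{half}
{\cal P}(Q)=\sqrt{2/\pi}\,e^{-Q^2/2},\qquad Q>0 .
\ee
To verify it, take $F=e^{-\kappa^2R/2}$. Then $[F]=(1+\kappa)e^{-\kappa}$
and $[F(R_\xi)]=\{1+\kappa+\kappa^2\xi(1-\xi)\}e^{-\kappa}$. The first
term in Eq.~(\ref{kin}) is
\be
e^{-\kappa}\int_{\xi_0}^1\!d\xi\,
\Big\{\frac{2+2\kappa+\kappa^2}{\xi}+\kappa^2(1-2\xi)\Big\},
\ee
and the second is $-\gamma(2+2\kappa+\kappa^2)e^{-\kappa}$. They cancel
as $\xi_0\to0$.

We are now ready to calculate the spectrum. By Eq.~(\ref{jump}), $\ln S$
has independent increments. Its jumps are those of a noisy traveling
front \cite{bdmm}, while its drift is fixed by Eq.~(\ref{gamma}). For
$\sigma>-1$ we have
$\langle S^{-\sigma}\rangle\propto e^{-t\Phi(\sigma)}$, where an
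integration by parts gives
\begin{align}
\label{Phi}
\Phi(\sigma)&=\lim_{\xi_0\to0}\Big\{\int_{\xi_0}^1\!d\xi\,
\frac{1-(1-\xi)^\sigma}{\xi^2}-\sigma\gamma\Big\}\nonumber\\
&=\sigma(1-H_\sigma).
\end{align}
This concave function has its maximum $0.195$ at $\sigma_*=0.446$.

To pass from $S$ to $Y$, divide the time into unit intervals and write
$Y=1+\sum_{m<t}S(m)^2y_m$. In the stationary regime the $y_m$ are
identically distributed, and each is independent of $S(m)$. They have
finite moments of all orders below $1/2$, including negative ones. Put
$\sigma=2q-2$ in Eq.~(\ref{PY}). For $-1<\sigma<0$, the quantity
$Y^{-\sigma/2}$ lies between that power of the last term and the sum of
such powers of all terms. Both averages grow as $e^{-t\Phi(\sigma)}$.

For $\sigma>0$ we use $Y\ge1$ and keep only the last term. This gives
$\langle Y^{-\sigma/2}\rangle\lesssim e^{-t\Phi(\sigma')}$ for every
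$\sigma'\in[0,\sigma]$. The best choice, $\sigma'=\min(\sigma,\sigma_*)$,
is attained. Indeed, in the ensemble weighted by $S^{-\sigma'}$ the
velocity of $\ln S$ is $\Phi'(\sigma')\ge0$, so that
$\ln Y=2\Phi'(\sigma')t+o(t)$. These realizations contribute
$\exp\{-t\Phi(\sigma')-t(\sigma-\sigma')\Phi'(\sigma')\}$, and the
second term in the exponent vanishes. With Eq.~(\ref{time}) we arrive at
Eq.~(\ref{main}).

The termination at $q_*=1+\sigma_*/2$ has a simple origin. The tails of
a state are sustained by the partners admixed to it. A state that misses
its resonances loses charge, and so becomes still less likely to meet
one. It stays localized with probability $L^{-0.195\beta^2/d}$, and such
states dominate all higher moments. In the PRBM model the bare
long-range hopping prevents this.

The same process determines the IPR distribution. At a resonance the
variable $M=P_q/Q^{2q}$ changes into $(1-\xi)^{2q}M+\xi^{2q}M'$, and
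between resonances $d\ln M/dt=2q\gamma$. The joint distribution of $R$
and $M$ thus obeys a closed equation without parameters. The
distribution of $P_q=M/R^q$ depends on $d$ and $L$ only through $t$, and
its scale-invariant limit is independent of $d$. This is conjecture (i).
The limit is not that of the PRBM model. For instance, the index $q_c$
at which the typical and averaged exponents separate, given by
$q\tilde\tau_q'=\tilde\tau_q$, is $1.198$ here and $2.41$ there
\cite{prbm}.

Let us compare these results with what is known. Equation (\ref{window})
satisfies the exact symmetry $\tilde\tau_q-\tilde\tau_{1-q}=d(2q-1)$
\cite{mfme}, which we did not use and which extends Eq.~(\ref{main}) to
$q<1/2$. Equations (\ref{main}) and (\ref{window}) come from different
calculations, and both give $\tilde\tau_q=-\beta^2/2sd$ for
$1/d\ll s\ll1$. On the Bethe lattice Eq.~(\ref{DR}) holds for all $z$
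and has the critical solution $k=2v^{-2}e^{-2z/v}$. The entropy of a
state grows at the rate
$r\langle Q\rangle^2\int_0^\infty dA\,A^{-2}\ln(1+A^2)
=\pi r\langle Q\rangle^2$. This equals $2/cw^2$ with
$c=1/\pi\langle Q\rangle^2\ge0.318$. Population dynamics for $K=2$ gives
the same law, with $c\simeq0.4$ \cite{sv}.

The spectrum (\ref{conj}) appears as a transient. For $t\ll1$ almost all
charges are still equal to one, and
\be
-\frac{d\ln\langle P_q\rangle}{dt}
=\int_0^\infty\!dA\,\frac{1-(1+A^2)^{1-q}}{A^2}=\frac\pi2\tilde T_q .
\ee
The running exponents thus follow Eq.~(\ref{conj}), with
$b_d=\pi\beta^2/4d$, for $\ln d\ll\ln L\ll d$. They cross over to
Eq.~(\ref{main}) at $\ln L\sim d$.

The data of Ref.~\cite{mem} give $d\tilde D_1\simeq6$ in both 3D and 4D,
if one uses $\tilde D_1=2d-\alpha_0$, where $\alpha_0$ is the maximum of
the singularity spectrum. This lies within the range from $2$ to $15.3$
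allowed by (\ref{bounds}). The measured ratio
$\tilde D_2/\tilde D_1\simeq0.6$, however, is close to the transient
value $1/2$ and far from $0.098$. The condition $\ln L\gg d\gg1$ is not
met in these simulations, and the shape (\ref{main}) remains to be
tested numerically.

In conclusion, we have derived the statistics of critical wave functions
to leading order in $1/d$. The finite volume available to a path sets the
rate of resonances to $\beta^2/d^2$. As a result, the dimensions
$\tilde D_q$ with $q>1/2$ depend on $d$ only through a factor $1/d$, and
the IPR distribution becomes independent of $d$. The conjectured bound
$\tilde D_1\ge1$ \cite{altshuler} fails at large $d$; it is
$\tilde D_{1/2}$ that stays bounded from below. Since the effective
hoppings have Cauchy statistics, the limiting spectrum is given by
Eq.~(\ref{main}) and differs from that of the PRBM model. The exact
value of $\beta$ and the corrections in $1/d$ remain to be calculated.

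\end{document}
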